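\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\im}{im}

\title{Equicardinality, orbits and arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-th resumption of the H\"artig quantifier says that two $k$-ary relations have the same number of tuples. Luosto proved that, on finite structures, the second resumption is not definable from monadic quantifiers. This left open whether the higher resumptions require quantifiers of higher and higher arity. We show that they do not: a single ternary quantifier defines all of them. The proof rests on a property of finite permutation groups, which we derive from the classification of finite simple groups. If a group has at most $T$ orbits on tuples of a certain fixed length, then the lengths of its orbits on pairs leave only $2^{T^{O(1)}}$ possibilities for the lengths of its orbits on triples.
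\end{abstract}

\maketitle

\section{Introduction}

A relation is a set of tuples, so whatever can be said about the size of a set can be said about the size of a relation. Ordinary language passes from one to the other without effort. One may say that there are as many teachers as students, and also that there are as many pairs of neighbours as pairs of friends. In a formal language the passage has a cost, since a quantifier that counts $k$-tuples binds $k$ variables at once. One can try to count the tuples one coordinate at a time. But then an unbounded number of partial results must be added up, and an unordered finite structure need not offer any place to write them down.

This passage from elements to tuples is called \emph{resumption} in semantics and \emph{vectorization} in finite model theory. Semanticists use it to interpret polyadic constructions \cite{HVW}. Finite model theorists meet it in Dawar's theorem that if there is a logic for polynomial time, then there is one generated by the vectorizations of a single quantifier \cite{Dawar}. In both settings one asks whether resumption really raises arity: does the $(k+1)$-th resumption of a given quantifier escape definition from all quantifiers of arity $k$? Arity hierarchies of this kind are known for transitive closure \cite{GH} and for graph quantifiers such as connectivity \cite{HN}. Hella, V\"a\"an\"anen and Westerst{\aa}hl \cite{HVW} obtained them for two other polyadic lifts, Ramseyfication and branching.\footnote{See \cite{HLV} for the general hierarchy theorem, \cite{Luosto12} for resumptions of arbitrary cardinality quantifiers, and \cite{DHP} for recent arity hierarchies.}

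For the quantifier `as many as', named after H\"artig, only the first step of such a hierarchy has been established. Using Ramsey theory, Luosto \cite{Luosto00} proved that its second resumption is not definable from monadic quantifiers. The bijective games \cite{Hella} behind most other hierarchies are of no help here, because they establish equivalence in logics that can already specify the number of $k$-tuples in a relation. To our knowledge the question has remained open for every $k\geq 2$, and no definition of the $k$-th resumption from quantifiers of arity less than $k$ was known.

We show that the hierarchy collapses. By Theorem \ref{main}, all resumptions of the H\"artig quantifier are definable from one ternary quantifier, so the answer is negative for every $k\geq 3$. By Luosto's theorem the arity three can be lowered by at most one. The reason for the collapse is group-theoretic. A structure in which there is little room to write down numbers gives rise to groups with few orbits, and the orbit lengths of such groups are severely constrained.

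Section \ref{sec:res} recalls the definitions and states the results. Section \ref{sec:groups} proves the theorem on orbit lengths, and involves no logic. In Section \ref{sec:logic} we apply it repeatedly to descend from $k$-tuples to pairs, and construct the defining sentence. Section \ref{sec:final} discusses what follows and what remains open.

\section{Resumption and arity}\label{sec:res}

\subsection{Quantifiers on finite structures}

All structures and groups are finite. A \emph{quantifier} of type $(i_1,\dots,i_s)$ is an isomorphism-closed class $Q$ of structures $(\Omega,A_1,\dots,A_s)$ with $A_j\subseteq\Omega^{i_j}$ \cite{Lindstrom}. Its \emph{arity} is the largest $i_j$. The logic $\FO(Q)$ extends first-order logic by formulas $Q\bar x_1,\dots,\bar x_s(\psi_1,\dots,\psi_s)$, which say that the relations defined by the $\psi_j$, possibly with parameters, form a structure in $Q$. We write $\FO(\QQ_r)$ for the extension by all quantifiers of arity at most $r$. Each of its formulas is finite, and so contains only finitely many of them.

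The $k$-th resumption of the H\"artig quantifier is
\[
\I^{(k)}=\{(\Omega,R,R') : R,R'\subseteq\Omega^k \text{ and } |R|=|R'|\}.
\]

\begin{thm}[Luosto \cite{Luosto00}]\label{luosto}
$\I^{(2)}$ is not definable in $\FO(\QQ_1)$.
\end{thm}

Our main result goes in the opposite direction.

\begin{thm}\label{main}\
\begin{enumerate}
\item For every $k$ and every $f:\N\to\Z$, the class of structures $(\Omega,R,R')$ with $R,R'\subseteq\Omega^k$ and $|R|-|R'|=f(|\Omega|)$ is definable in $\FO(\QQ_3)$.
\item There is a quantifier $Q$ of arity $3$ such that every $\I^{(k)}$ is definable in $\FO(Q)$.
\end{enumerate}
\end{thm}

The proof will be given at the end of Section \ref{sec:logic}.

\subsection{Quantifiers and orbits}

Since quantifiers are subject to no condition except invariance, we have the following principle.

\begin{quote}
$(*)$ Suppose that the truth of a condition is determined by the isomorphism type of a structure made up of a fixed number of parameters and of definable relations of arity at most $3$. Then the condition is definable in $\FO(\QQ_3)$.
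\end{quote}

Indeed, represent the parameters by singletons, and take as a quantifier the isomorphism closure of the class of those structures that arise when the condition is true. In particular, the orbits of the automorphism group of a definable ternary relation can be defined and linearly ordered. If there are $T$ of them, tuples of elements can be used as names for numbers up to any fixed power of $T$. This suffices for computing with short fingerprints of cardinalities, provided that these cardinalities are known to lie in a set of size $2^{T^{O(1)}}$. The next theorem supplies such a set.

\begin{thm}\label{orbits}
There are absolute constants $m$ and $c$ with the following property. Let $T\geq2$ and let $\sigma$ be a multiset of positive integers. Consider all permutation groups $(G,\Omega)$ that have at most $T$ orbits on $\Omega^{3m}$, and whose orbits on $\Omega^2$ have $\sigma$ as their multiset of lengths. Then at most $2^{T^c}$ integers occur as the length of an orbit of such a group on $\Omega^3$.
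\end{thm}

For fixed $T$, groups with few orbits are described by the work of Kantor, Liebeck and Macpherson \cite{KLM} and of Cherlin and Hrushovski \cite{CH}. They are built from pure sets and classical geometries, and the sizes of definable sets are governed by the dimensions of these (see also Wolf \cite{Wolf}). Our proof follows this picture. It does not use those results, because we need the explicit dependence on $T$.

\section{Groups with few orbits}\label{sec:groups}

\subsection{Primitive groups}

Let $S$ be a simple group. Put $\dim S=d$ if $d\geq9$ and $S$ is either $\Alt(d)$ or a classical group whose natural module has dimension $d$. Here orthogonal groups of odd dimension in characteristic $2$ count as symplectic groups. In all other cases put $\dim S=0$. This is unambiguous, and $|S|\geq2^{\dim S}$.

We use standard facts about classical groups \cite[Chapters 2 and 4]{KL}, together with the following consequences of the classification of finite simple groups.

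\begin{itemize}
\item[(A)] If $S$ is non-abelian simple, then $\Out(S)$ is soluble and $|\Aut(S)|\leq|S|^2$.

\item[(B)] (O'Nan--Scott \cite{LPS}.) A primitive group $P$ of degree $n$ is either affine, or has socle $S^s$ with $S$ non-abelian simple and embeds in $\Aut(S)\wr\Sym(s)$. In the latter case, either $n\geq|S|^{s/2}$, or $P\leq P_1\wr\Sym(s)$ in product action on $\Delta^s$, where $s\geq1$ and $P_1$ is primitive on $\Delta$ and almost simple with socle $S$.

\item[(C)] (Liebeck--Shalev \cite[Theorem 1.3]{LS}; see the list in \cite[Section 3]{HLM}.) There is an absolute constant $C$ such that, if $P_1$ is almost simple and primitive on $\Delta$ and $|P_1|>|\Delta|^C$, then its socle $S$ has dimension $d\geq9$ and acts in one of the following ways.\footnote{Classical groups on modules of dimension at most $8$ are absorbed into $C$, since their automorphism groups have order at most a fixed power of their minimal degree.} If $S=\Alt(d)$, it acts on the subsets of a given size, or on the partitions into blocks of a given size. If $S$ is classical, it acts on an orbit of
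\begin{itemize}
\item totally singular or non-degenerate subspaces (arbitrary subspaces in the linear case), or non-singular $1$-spaces in the orthogonal case of characteristic $2$;
\item nested or complementary pairs of subspaces of dimensions $t<d/2$ and $d-t$, in the linear case;
\item quadratic forms, in the symplectic case of characteristic $2$.
\end{itemize}

\item[(D)] (Liebeck \cite{Liebeck}; see \cite[Section 5.2]{KL}.) Let $K\leq\GL_d(q)$ be quasisimple and absolutely irreducible, with $d>1000$. Then either $|K/Z(K)|<q^{3d}$, or $K=\Alt(\ell)$ acts on its fully deleted permutation module with $\ell\leq d+2$, or $K$ is a classical group of dimension $d$ over a subfield, in its natural representation.
\end{itemize}

The next lemma says that a primitive group with few orbits has only one large numerical parameter, and that this parameter can be read both from the degree and from the composition factors.

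\begin{lemma}\label{prim}
There is an absolute constant $m$ such that for every $T\geq10$ there are an integer $w=T^{O(1)}$ and a set $\Phi$ of at most $2^w$ injective partial functions from $\N$ to $\N$ with the following property. If $P$ is primitive of degree $n$ and has at most $T$ orbits on $m$-tuples, then for some $d$:
\begin{enumerate}
\item $d$ is $0$ or the dimension of a composition factor of $P$;
\item $n=\varphi(d)$ for some $\varphi\in\Phi$;
\item every composition factor of $P$, or of a point stabilizer of $P$, has dimension within $w$ of $0$ or of $d$.
\end{enumerate}
\end{lemma}

The proof takes up the next two subsections. All implied constants are absolute, and $m$ is taken large in comparison with them. Call a group \emph{small} if its order is at most $2^{T^{O(1)}}$. If $P$ is small we take $d=0$, having put into $\Phi$ all functions $0\mapsto n$ with $n\leq2^{T^{O(1)}}$. Composition factors that are abelian or small can be ignored in (3).

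We shall often use two observations. First, an invariant function of pairs of points takes at most $T$ values.\footnote{Several of our invariants are distances. Arguments of this kind are also used in \cite{LMT}.} Second, if a group $G$ of degree $n$ has at most $T$ orbits on $j$-tuples, then
\begin{equation}\label{count}
n^j\leq T\,|G|.
\end{equation}

\subsection{The non-affine case}

Let $P$ have socle $S^s$, and suppose first that $n\geq|S|^{s/2}$. Define the distance between two points as the least number of non-trivial coordinates in an element of $S^s$ taking one to the other. It is $P$-invariant and its values form an initial segment of $\N$, so they are less than $T$. Hence
\[
|S|^{s/2}\leq n\leq2^s|S|^T\leq|S|^{s/4+T},
\]
and $s\leq4T$. By (A), $|P|\leq n^4s!$. Now \eqref{count} gives $n\leq T\,s!$, so $P$ is small.

Suppose next that $P\leq P_1\wr\Sym(s)$ on $\Delta^s$. The Hamming distance shows that $s<T$. The diagonal embedding of $\Delta$ in $\Delta^s$ shows that $P_1$ has at most $T$ orbits on $\Delta^m$. If $P_1$ is small, so is $P$. The groups $P$ and $P_{(\delta,\dots,\delta)}$ are extensions of $S^s$ and $(S_\delta)^s$ by a subgroup of $\Out(S)\wr\Sym(s)$, whose composition factors are abelian or small. It is therefore enough to show that either $P_1$ is small, or (2) and (3) hold for the action of $S$ on $\Delta$ with $d=\dim S$. We then replace $\varphi(d)$ by $\varphi(d)^s$.

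If $|P_1|\leq|\Delta|^C$, then $|\Delta|\leq T$ by \eqref{count}, and $P_1$ is small. So we are in one of the cases of (C).

\smallskip
\emph{Alternating groups.} Consider the action on partitions into $b$ blocks of size $a$, with $a,b\geq2$. The number of blocks common to two partitions takes $b$ values. Exchanging $i\leq a/2$ points between two blocks gives $\lfloor a/2\rfloor+1$ different multisets of intersection sizes. Hence $d=ab\leq2T^2$ and $P_1$ is small. In the action on $t$-subsets, with $t\leq d/2$, the size of an intersection takes $t+1$ values, so $t<T$. The degree $\binom dt$ is strictly increasing in $d$, and the non-abelian composition factors of $S_\delta$ are among $\Alt(t)$ and $\Alt(d-t)$. This gives (2) and (3).

\smallskip
\emph{Classical groups.} Let $V$ be the natural module, over a field $F$ of order $q$, and let $\hat S\leq\GL(V)$ be the corresponding quasisimple group. Since $|\Out(S)|\leq q^{O(1)}$, the group $\hat S$ has at most $Tq^{O(1)}$ orbits on $\Delta^m$.

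Each point of $\Delta$ determines, equivariantly, a subspace $U$ not fixed by $\hat S$. For a pair we take its smaller member. For a quadratic form we replace $V$ by the $(d+1)$-dimensional orthogonal module, take the corresponding hyperplane, and put $t=1$. In the other cases we may assume that $t=\dim U\leq d/2$, by passing to $U^\perp$ or to the dual space.

We first bound $q$. The group $\hat S$ is generated by its long root subgroups. These have the form $\{1+\lambda\nu:\lambda\in\Lambda\}$, where $\nu\in\End(V)$ has rank at most $2$ and $\Lambda$ is an additive subgroup of $F$ of order at least $\sqrt q$. One of them does not fix $U$. Then $\nu U\not\subseteq U$, so none of its non-trivial elements fixes $U$, and the orbit $Y$ of $U$ under this subgroup has at least $\sqrt q$ members. All of these lie between $U\cap\ker\nu$ and $U+\im\nu$, a section of dimension at most $4$.

Take a tuple in $Y^m$, with intersection $A$ and sum $B$. If $g\in\hat S$ maps it into $Y^m$, then its image is determined by $gA$, $gB$ and the induced isomorphism $B/A\to gB/gA$. There are $q^{O(1)}$ choices for these, with an exponent independent of $m$. Hence $q^{m/2}\leq Tq^{O(1)}$, and $q\leq T$ when $m$ is large. In particular $\hat S$ has $T^{O(1)}$ orbits on $\Delta^2$.

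We next bound $t$, leaving aside the case of quadratic forms. Every orbit of $\hat S$ on non-zero vectors has length at least $q^{d-2}$. The average of $|U\cap gU|$ over $g\in\hat S$ is therefore at most $1+q^{2t}/q^{d-2}<q^3$, and $\dim(U\cap gU)\leq2$ for some $g$. Write $g=g_1\cdots g_l$ as a product of long root elements. As $i$ goes from $0$ to $l$, the dimension of $U\cap g_1\cdots g_iU$ changes by at most $2$ at each step, so it takes at least $t/2$ values. Hence $t=T^{O(1)}$.

If $d-2t<9$, then $P_1$ is small. Otherwise, by the structure of the stabilizers \cite[Section 4.1]{KL}, exactly one non-abelian composition factor of $S_\delta$ is not involved in $\GL_t(q)$, if any, and it has dimension between $d-2t$ and $d$. For quadratic forms it is $\Omega^\pm_d(q)$. This gives (3).

By Witt's theorem, $|\Delta|$ is determined by $d$ and the following data: $q$, the kind of form on the natural module and its anisotropic part, the kind of action, $t$, and the isometry type of $U$ or the Witt type of the quadratic form. There are $2^{T^{O(1)}}$ choices for these data. When they are fixed, $|\Delta|$ is strictly increasing in $d$, because adding a hyperbolic plane (a line, in the linear case) embeds the old orbit properly in the new one. This gives (2).

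\subsection{The affine case}

Here $P=V\rtimes G$, where $V$ is a vector space over a prime field and the point stabilizer $G$ is irreducible on $V$. The group $G$ has at most $T$ orbits on $V^{m-1}$. We apply the usual reductions of Clifford theory, as in \cite{Aschbacher}, and keep track of $T$.

\smallskip
\emph{Step 1.} Choose a decomposition $V=W_1\oplus\dots\oplus W_r$ preserved by $G$, with $r\geq1$ maximal. The number of non-zero components of a vector is invariant, so $r<T$. The group $G_1$ induced on $W=W_1$ by its stabilizer is irreducible and primitive as a linear group. It has at most $T$ orbits on $W^{m-1}$, since an element of $G$ that maps a non-zero vector of $W$ into $W$ stabilizes $W$.

Let $F$ be maximal among the subfields of $\End(W)$ normalized by $G_1$. Put $q=|F|$ and $G_2=G_1F^\times$. This group is $F$-semilinear, and has the same non-abelian composition factors as $G_1$. For $v\neq0$, the orbit of $(v,\lambda v)$ determines $\lambda\in F$ up to automorphisms of $F$. So $q\leq T\log_2q$, and $q\leq4T^2$. From now on dimensions and tensor products are over $F$. If $\dim W\leq T^4$, then $\GL(V)$ and $P$ are small. Assume that $\dim W>T^4$.

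\smallskip
\emph{Step 2.} Say that $G_2$ preserves a decomposition $W=U\otimes X$ if each $g\in G_2$ is a product $g_U\otimes g_X$ of semilinear maps. The rank of a tensor is then invariant, so one of the factors has dimension less than $T$. Among the preserved decompositions with $\dim U\leq\dim X$, including the trivial one, choose one with $d=\dim X$ minimal. Then $\dim U<T$ and $d>T^3\geq1000$.

Let $G_3$ be the group of all the maps $g_X$. It contains $Z=F^\times$. For a fixed $u\neq0$, the map $x\mapsto u\otimes x$ shows that $G_3$ has at most $T$ orbits on $X^{m-1}$. The group $G_3$ is irreducible and primitive over $F$, and normalizes no subfield of $\End_F(X)$ larger than $F$, since otherwise $G_2$ would fail to have the same property on $W$. Nor does it preserve a decomposition $X=U'\otimes X'$ with $1<\dim U'\leq\dim X'$. For then $\dim U'<T$, so that $\dim(U\otimes U')<T^2<\dim X'$, contrary to the choice of $d$. Finally, \eqref{count} and $|X|>T$ give
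\begin{equation}\label{big}
|G_3|>|X|^{m-2}=q^{(m-2)d}.
\end{equation}

\smallskip
\emph{Step 3.} Let $H=G_3\cap\GL_F(X)$. Its index in $G_3$ is at most $q$, so $H\neq Z$ by \eqref{big}. Let $N/Z$ be a minimal normal subgroup of $G_3/Z$ contained in $H/Z$. By Clifford's theorem and primitivity, $X$ is a homogeneous $FN$-module, so the $F$-algebra spanned by $N$ is simple. Its centre is a field normalized by $G_3$, hence is $F$. The algebra is therefore a full matrix algebra over $F$, of degree greater than $1$. By the Skolem--Noether theorem it determines a tensor decomposition of $X$ preserved by $G_3$. By Step 2 it must be all of $\End_F(X)$. Thus $N$ is absolutely irreducible, and its centralizer in $H$ is $Z$.

Suppose that $N/Z$ is abelian. Representatives of the cosets of $Z$ are eigenvectors for the conjugation action of $N$ on $\End_F(X)$, with distinct characters. So $|N/Z|\leq d^2$, and $N$ is generated by $Z$ and at most $2\log_2d$ further elements. An element of $H$ is determined up to a scalar by its action on these. Hence $|H|\leq q(qd^2)^{2\log_2d}\leq q^{O(d)}$, contradicting \eqref{big}.

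So $N=ZK_1\cdots K_s$, where the $K_i$ are commuting quasisimple groups permuted transitively by $G_3$. Correspondingly $X=X_1\otimes\dots\otimes X_s$, with factors of equal dimension $e$, and $G_3$ preserves the set of pure tensors. If $s\geq2$, the tensor rank takes every value up to $e^{\lfloor s/2\rfloor}\geq d^{1/3}>T$, which is impossible. Hence $K=K_1$ is absolutely irreducible and normal in $G_3$, and $H/Z$ embeds in $\Aut(S)$, where $S=K/Z(K)$.

We now apply (D). The first alternative gives $|G_3|\leq q^{6d+2}$, contradicting \eqref{big}. In the second, $G_3$ permutes the $3$-cycles $g$ of $\Alt(\ell)$, and so permutes the planes $(g-1)X$, which span $X$. The least number of vectors from these planes with a given sum is invariant, and its values form an initial segment of $\N$. Therefore $q^d\leq(q^2\ell^3)^T$, and $d\leq T(2+3\log_2(d+2))$. This is false, since $d>T^3\geq1000$. So $S$ is classical of dimension $d$. By (A), it is the only non-abelian composition factor of $G_3$.

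\smallskip
\emph{Step 4.} The kernel of the natural surjection $G_2/Z\to G_3/Z$ embeds in the small group $\PGL(U)$. So $S$ is a composition factor of $G_1$, and all the others are abelian or small. The kernel $B$ of the action of $G$ on $\{W_1,\dots,W_r\}$ is a subdirect product of copies of a normal subgroup $B_1$ of $G_1$. Both $|G:B|$ and $|G_1:B_1|$ are at most $r!<2^d\leq|S|$. It follows that $S$ is a composition factor of $G$, and that every composition factor of $G$ not isomorphic to $S$ is abelian or small. This gives (1) and (3). Finally $n=a^d$, where $a=q^{r\dim U}\leq2^{T^{O(1)}}$, which gives (2). The proof of Lemma \ref{prim} is complete. \qed

\subsection{From pairs to triples}

To prove Theorem \ref{orbits} we use Lemma \ref{prim} in both directions: first to pass from degrees to dimensions, and then to pass back.

\begin{proof}[Proof of Theorem \ref{orbits}]
We may assume that $T\geq10$. Let $m$, $w$ and $\Phi$ be as in Lemma \ref{prim}, and let $G$ be as in the theorem. Note that $\sigma$ has at most $T$ entries.

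On each orbit of $G$ in $\Omega$, choose a maximal chain $E_0\subset\dots\subset E_l$ of invariant equivalence relations. The stabilizer of an $E_i$-class induces a primitive group on the $E_{i-1}$-classes inside it. Call these groups the \emph{components} of $G$. Each has at most $T$ orbits on $m$-tuples, because tuples inside one class that are conjugate under $G$ are conjugate under the stabilizer of that class. Its degree is $|E_i|/|E_{i-1}|$. Each $E_i$ is a union of orbits on pairs, so this degree is one of the at most $4^T$ quotients of two subsums of $\sigma$. Let $D$ consist of $0$ and of all $d$ such that $\varphi(d)$ is such a quotient for some $\varphi\in\Phi$. This set depends only on $T$ and $\sigma$, and $|D|\leq1+4^T2^w$ by injectivity.

Every composition factor of $G$ is a composition factor of a component. Indeed, $G$ is a subdirect product of its transitive constituents. In a constituent, the kernel of the action on $E_i$-classes, modulo the kernel of the action on $E_{i-1}$-classes, is a subdirect product of normal subgroups of components. By Lemma \ref{prim}, all composition factors of $G$ therefore have dimension within $w$ of $D$.

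Now let $\bar a\in\Omega^3$, with orbit $O$, and choose a maximal chain of subgroups
\[
G=K_0>K_1>\dots>K_h=G_{\bar a}.
\]
The sets $K_i\bar a$ form a strictly decreasing chain of unions of $G_{\bar a}$-orbits on $O$, so $h<T$. Let $P_i$ be the primitive group induced by $K_i$ on the cosets of $K_{i+1}$. It is a component of the action of $G$ on $O$. Since $G$ has at most $T$ orbits on $O^m$, Lemma \ref{prim} applies to $P_i$. Let $d_i$ be the number that it provides.

We claim that all composition factors of $K_i$ have dimension within $(i+1)w$ of $D$. This is true for $i=0$. If it is true for $i$, then $d_i$ is within $(i+1)w$ of $D$, by part (1) of the lemma. A composition factor of $K_{i+1}$ is either a composition factor of the kernel of $K_i\to P_i$, and hence of $K_i$, or a composition factor of a point stabilizer of $P_i$. In the second case part (3) applies. This proves the claim.

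By part (2), $|O|=\prod_i|K_i:K_{i+1}|$ is a product of fewer than $T$ numbers $\varphi(d)$, with $\varphi\in\Phi$ and $d$ within $Tw$ of $D$. There are at most
\[
\bigl(1+2^w(2Tw+1)|D|\bigr)^T=2^{T^{O(1)}}
\]
such products, and the set of them depends only on $T$ and $\sigma$.
\end{proof}

\section{Bringing the arity down}\label{sec:logic}

Fix $k\geq3$ and $f:\N\to\Z$. We consider structures $(\Omega,R,R')$ with $R,R'\subseteq\Omega^k$ and $n=|\Omega|\geq2$, since one-element structures can be dealt with in first-order logic. `Definable' will mean definable by a single formula of $\FO(\QQ_3)$ in all these structures.

\subsection{Colourings and their trees}

A \emph{colouring} of $\Omega^j$ is a map $\gamma$ from $\Omega^j$ to a linearly ordered set. Its \emph{classes} are its non-empty fibres. It is definable if the relation $\gamma(\bar x)\leq\gamma(\bar y)$ is. A finite sequence of definable colourings, ordered lexicographically, is again a definable colouring. So is a sequence indexed by the classes of a definable colouring, in the following sense.\footnote{This is the usual way of ordering types by formulas, going back to Abiteboul and Vianu \cite{AV}. See \cite{Otto} for its use with counting, and \cite{DHS} for its use with generalized quantifiers.}

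\begin{lemma}\label{lex}
Let $\gamma(\bar c)$ and $\beta(\bar x,\bar c)$ be definable colourings, where $\beta(\bar x,\bar c)$ depends only on $\bar x$ and the $\gamma$-class $C$ of $\bar c$. Then the colouring $\bar x\mapsto(\beta(\bar x,C))_C$, ordered lexicographically, is definable.
\end{lemma}

\begin{proof}
The colour of $\bar x$ precedes that of $\bar y$ iff there is $\bar c$ such that $\beta(\bar x,\bar c)<\beta(\bar y,\bar c)$, and $\beta(\bar x,\bar c')=\beta(\bar y,\bar c')$ whenever $\gamma(\bar c')<\gamma(\bar c)$.
\end{proof}

Given a definable colouring $\gamma$ of $\Omega^j$, put $\gamma^{[j]}=\gamma$. For $i=j-1,\dots,1$, colour $\bar x\in\Omega^i$ by
\[
\gamma^{[i]}(\bar x)=\bigl(|\{y:\bar xy\in C\}|\bigr)_C,
\]
where $C$ ranges over the classes of $\gamma^{[i+1]}$. These colourings are definable, by $(*)$ and Lemma \ref{lex}. A \emph{node of level $i$} of $\gamma$ is a class of the colouring
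\[
(x_1,\dots,x_i)\mapsto\bigl(\gamma^{[1]}(x_1),\gamma^{[2]}(x_1,x_2),\dots,\gamma^{[i]}(x_1,\dots,x_i)\bigr).
\]
The only node of level $0$ consists of the empty tuple. Taking prefixes turns the nodes into a tree. The nodes of level $j$ are the \emph{leaves} of $\gamma$. They are the classes of a definable colouring that refines $\gamma$.

By construction, all tuples in a node have the same number of one-point extensions in any given child of that node. This has three consequences.

\begin{itemize}
\item[(T1)] If $\bar x$ belongs to a node $D$ of level $i<j$, then the children of $D$ correspond bijectively to the classes of the colouring $y\mapsto\gamma^{[i+1]}(\bar xy)$ of $\Omega$.
\item[(T2)] If $C$ is a leaf that descends from a node $D$, then every tuple in $D$ has exactly $|C|/|D|$ extensions in $C$.
\item[(T3)] The leaf containing $(x_1,\dots,x_j)$ has size
\[
\prod_{i=1}^{j}\bigl|\{y:\gamma^{[i]}(x_1,\dots,x_{i-1},y)=\gamma^{[i]}(x_1,\dots,x_i)\}\bigr|.
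\]
\end{itemize}

\subsection{From $k$-tuples to pairs}

Fix a linear order on the isomorphism types of finite structures of each signature. We define colourings $\gamma_j$ of $\Omega^j$ for $j=k,k-1,\dots,2$. The colouring $\gamma_k$ records whether a tuple belongs to $R$ and whether it belongs to $R'$. Suppose that $\gamma_j$ is defined and $j\geq3$. For a leaf $C$ of $\gamma_j$ and $\bar a\in\Omega^{j-3}$, let
\[
C_{\bar a}=\{(x,y,z):\bar axyz\in C\},
\]
and put
\[
\gamma_{j-1}(\bar axy)=\bigl(\text{the isomorphism type of }(\Omega,C_{\bar a},x,y)\bigr)_C,
\]
where $C$ ranges over the leaves of $\gamma_j$. The relations $C_{\bar a}$ are ternary, so $\gamma_{j-1}$ is definable by $(*)$ and Lemma \ref{lex}.

Let $\sigma_j$ be the multiset of the sizes of the leaves of $\gamma_j$. Say that the structure has \emph{width at most $T$} if every $\gamma_j$ has at most $T$ leaves, and each of the groups $\Aut(\Omega,C_{\bar a})$ has at most $T$ orbits on $\Omega^{3m}$. Here $m$ is the constant of Theorem \ref{orbits}.

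\begin{lemma}\label{descent}
There is an integer $c_k$ with the following property. For $T\geq2$ and a multiset $\sigma$, let $\Sigma(T,\sigma)$ be the set of values of $|R|-|R'|-f(n)$ in all structures of width at most $T$ with $\sigma_2=\sigma$. Then $|\Sigma(T,\sigma)|\leq2^{T^{c_k}}$.
\end{lemma}

\begin{proof}
The multiset $\sigma_2$ determines $n$, since its sum is $n^2$. The number $|R|-|R'|$ is a combination of the entries of $\sigma_k$ with coefficients in $\{-1,0,1\}$, so $\sigma_k$ leaves at most $3^T$ possibilities for it. It therefore suffices to show that, for $3\leq j\leq k$, the data $T$, $n$ and $\sigma_{j-1}$ leave only $2^{T^{O(1)}}$ possibilities for $\sigma_j$.

Let $C$ be a leaf of $\gamma_j$, and let $D$ be a node of $\gamma_{j-1}$ of level $j-3$. By (T2), any two tuples $\bar a,\bar a'\in D$ have extensions in a common leaf of $\gamma_{j-1}$. So $(\Omega,C_{\bar a})\cong(\Omega,C_{\bar a'})$. Choosing a tuple $\bar a_D$ in each such node, we get a sum with at most $T$ terms,
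\begin{equation}\label{sum}
|C|=\sum_D|D|\cdot|C_{\bar a_D}|.
\end{equation}
The leaves that descend from $D$ partition $D\times\Omega^2$. Thus $|D|n^2$ is a subsum of $\sigma_{j-1}$, and there are at most $2^T$ possibilities for $|D|$.

Let $\bar a=\bar a_D$ and $G=\Aut(\Omega,C_{\bar a})$. The leaves $B$ of $\gamma_{j-1}$ that descend from $D$ partition $\Omega^2$ into the sets $\{(x,y):\bar axy\in B\}$. By (T2) these sets have size $|B|/|D|$. By the definition of $\gamma_{j-1}$, each of them is contained in one orbit of $G$. Hence the lengths of the orbits of $G$ on pairs are obtained by selecting some entries of $\sigma_{j-1}$, grouping and adding them, and dividing by $|D|$. This leaves at most $(T+1)^T$ possibilities for the multiset of these lengths.

By Theorem \ref{orbits}, the lengths of the orbits of $G$ on triples now lie in a set of size $2^{T^{O(1)}}$ that depends only on our data. The relation $C_{\bar a}$ is a union of at most $T$ such orbits. So there are $2^{T^{O(1)}}$ possibilities for $|C_{\bar a}|$, hence for $|C|$ by \eqref{sum}, and hence for $\sigma_j$, which has at most $T$ entries.
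\end{proof}

The multiset $\sigma_2$ can be shown to a ternary quantifier. Let $E(x,x')$ say that $x$ and $x'$ lie in the same node of $\gamma_2$ of level $1$, and let $J(x,y,z)$ say that $\gamma_2(x,y)=\gamma_2(x,z)$. If $D$ is an $E$-class and $x\in D$, then the leaves that descend from $D$ have sizes $|D|\cdot|Y|$, where $Y$ ranges over the classes of $J(x,\cdot,\cdot)$. Thus
\begin{equation}\label{display}
\text{the isomorphism type of $(\Omega,E,J)$ determines $\sigma_2$.}
\end{equation}

\subsection{Room for numbers}

A structure of large width contains a correspondingly long definable order. To see this, consider the following finite list of definable colourings:
\begin{itemize}
\item the colourings $\gamma_2,\dots,\gamma_k$;
\item for $3\leq j\leq k$, the colouring that sends $(\bar a,\bar c,\bar x)\in\Omega^{j-3}\times\Omega^j\times\Omega^{3m}$ to the isomorphism type of $(\Omega,C_{\bar a},\bar x)$, where $C$ is the leaf of $\gamma_j$ containing $\bar c$;
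\item the colouring of pairs by equality.
\end{itemize}
Let $e$ be the greatest length of the tuples coloured. A \emph{scale} is a preorder on $\Omega$ given by a colouring $y\mapsto\gamma^{[i+1]}(\bar py)$, where $\gamma$ is in the list and $\bar p\in\Omega^i$. Let $L$ be the greatest number of classes of a scale. The equality colouring ensures that $L\geq2$. By (T1), each colouring in the list has at most $L^e$ leaves. For fixed $\bar a$ and $\bar c$, the second kind of colouring separates the orbits of $\Aut(\Omega,C_{\bar a})$ on $\Omega^{3m}$. Therefore
\begin{equation}\label{width}
\text{the structure has width at most }T=L^e.
\end{equation}

Fix a scale with $L$ classes, and an integer $b$. Each element of $\Omega$ denotes a digit less than $L$, namely the position of its class in the scale. Each $b$-tuple then denotes a number less than $L^b$, and every such number is denoted by some tuple. A function $g$ with values less than $L^b$ is called definable if the relation `$\bar z$ denotes $g(\bar x)$' is definable. The parameters of the scale, and possibly others, are allowed here.

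\begin{lemma}\label{add}
Let $g:\Omega^k\to\N$ be definable and constant on the leaves of $\gamma_k$. Suppose that $\sum_Cg(C)<L^b$, where $C$ ranges over these leaves. Then this sum is definable.
\end{lemma}

\begin{proof}
For $\bar x\in\Omega^i$, let $g_i(\bar x)$ be the sum of $g$ over the leaves that descend from the node of $\bar x$. Then $g_k=g$, and $g_0$ is the required sum. By (T1), $g_i(\bar x)$ is the sum of the values $g_{i+1}(\bar xy)$, with one $y$ taken from each class of the equivalence relation $\gamma_k^{[i+1]}(\bar xy)=\gamma_k^{[i+1]}(\bar xy')$.

Suppose that $g_{i+1}$ is definable. Then so are the $b$ binary relations in $y$ and $u$ which say that `$u$ denotes the $l$-th digit of $g_{i+1}(\bar xy)$', for $l\leq b$. Take the structure formed by these relations, the equivalence relation, the scale and $\bar z$. Its isomorphism type determines whether $\bar z$ denotes $g_i(\bar x)$. So $g_i$ is definable by $(*)$.
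\end{proof}

\subsection{Fingerprints}

The sizes of the leaves may be far larger than $L^b$, so we add up fingerprints of them instead.\footnote{The fingerprints are almost additive hash functions, of the kind used for instance in \cite{BDP}.} Write $\|x\|$ for the distance from a real number $x$ to the nearest integer.

\begin{lemma}\label{hash}
If $\Sigma\subseteq\Z$ and $|\Sigma|<2^r$, then there are real numbers $\alpha_0,\dots,\alpha_{r-1}$ such that every non-zero $s\in\Sigma$ satisfies $\|\alpha_is\|\geq1/4$ for some $i<r$.
\end{lemma}

\begin{proof}
Choose the $\alpha_i$ independently and uniformly in $[0,1)$. For an integer $s\neq0$, the numbers $\alpha_is$ are independent and uniform modulo $1$. So the condition fails for $s$ with probability $2^{-r}$, and it fails for some $s\in\Sigma$ with probability less than $1$.
\end{proof}

Everything is now in place for the main theorem.

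\begin{mainthm}\
\begin{enumerate}
\item For every $k$ and every $f:\N\to\Z$, the class of structures $(\Omega,R,R')$ with $R,R'\subseteq\Omega^k$ and $|R|-|R'|=f(|\Omega|)$ is definable in $\FO(\QQ_3)$.
\item There is a quantifier $Q$ of arity $3$ such that every $\I^{(k)}$ is definable in $\FO(Q)$.
\end{enumerate}
\end{mainthm}

\begin{proof}
(1) For $k\leq3$ the class is itself a quantifier of arity at most $3$, so assume that $k>3$. For each $T\geq2$ and each multiset $\sigma$, put $r=T^{c_k}+1$, and fix numbers $\alpha_i=\alpha_i(T,\sigma)$, $i<r$, as in Lemma \ref{hash} for the set $\Sigma(T,\sigma)$. This is possible by Lemma \ref{descent}. Choose $b$, depending only on $k$, such that $L^b>\max(r,8T^2)$ whenever $L\geq2$ and $T=L^e$.

Now take a structure and a scale with the greatest number $L$ of classes. Put $T=L^e$ and $\alpha_i=\alpha_i(T,\sigma_2)$. For $i<r$ and a leaf $C$ of $\gamma_k$, define
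\[
h_i(C)=\bigl\lfloor8T\,\{\alpha_i|C|\}\bigr\rfloor,
\]
where the braces denote the fractional part. Each leaf is contained in or disjoint from each of $R$ and $R'$. Put
\[
H_i=\sum_{C\subseteq R}h_i(C),\qquad H'_i=\sum_{C\subseteq R'}h_i(C).
\]
By \eqref{width}, both sums are less than $8T^2$. We claim that $|R|-|R'|=f(n)$ if and only if
\begin{equation}\label{test}
\Bigl\|\frac{H_i-H'_i}{8T}-\alpha_if(n)\Bigr\|<\frac18\quad\text{for all }i<r.
\end{equation}

Let $s=|R|-|R'|-f(n)$. By \eqref{width}, $s\in\Sigma(T,\sigma_2)$. In each of $H_i$ and $H'_i$, the rounding errors add up to a number in $[0,T)$. So the expression inside the norm in \eqref{test} is congruent modulo $1$ to $\alpha_is+\varepsilon_i$, where $|\varepsilon_i|<1/8$. If $s=0$, then \eqref{test} holds. If $s\neq0$, then $\|\alpha_is\|\geq1/4$ for some $i<r$, and \eqref{test} fails. This proves the claim.

It remains to express \eqref{test}. Let $\bar x\in C$, and let $\bar u$ be a $b$-tuple denoting $i$. Consider the structure formed by the scale, the relations $E$ and $J$, the $k$ sets occurring in (T3) for $\bar x$, and the tuples $\bar u$ and $\bar z$. Its isomorphism type determines $T$, $i$, $|C|$ and, by \eqref{display}, $\sigma_2$. So it determines whether $i<r$ and $\bar z$ denotes $h_i(C)$. By $(*)$, $h_i$ is definable uniformly in $i$.

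Apply Lemma \ref{add} to the function that equals $h_i$ on $R$ and $0$ elsewhere, and likewise for $R'$. This shows that $H_i$ and $H'_i$ are definable uniformly in $i$. The inequality in \eqref{test} depends only on $T$, $\sigma_2$, $i$, $H_i$ and $H'_i$, since $\sigma_2$ determines $n$. So it is definable by $(*)$. The quantification over $i<r$ is a first-order quantification over $\bar u$.

Finally, scales come in finitely many definable families, and by $(*)$ we can compare the numbers of classes of two scales. The required sentence says that some scale has the greatest number of classes, and that \eqref{test} holds with respect to it.

(2) Take $f=0$. The definitions of all the $\I^{(k)}$ together use countably many quantifiers $Q_1,Q_2,\dots$, and each of these has at most two ternary arguments. Replacing sets by their diagonals and adding dummy arguments, we may assume that $Q_i$ has two ternary arguments and $s_i$ binary ones, where $0<s_1<s_2<\cdots$.

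Let $Q$, of type $(3,3,3,2)$, consist of the structures $(\Omega,A,A',B,\preceq)$ such that, for some $i$, the relation $\preceq$ is a reflexive linear order on a subset $z_1\prec\dots\prec z_{s_i}$ of $\Omega$, and
\[
\bigl(\Omega,A,A',B(z_1,\cdot,\cdot),\dots,B(z_{s_i},\cdot,\cdot)\bigr)\in Q_i.
\]
On domains with at least $s_i$ elements, $Q_i$ is defined from $Q$ by choosing $s_i$ distinct elements and using them to merge the binary arguments into one ternary relation. On smaller domains it is first-order definable. So every $Q_i$, and hence every $\I^{(k)}$, is definable in $\FO(Q)$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

\subsection{The arity of counting}

By Theorems \ref{luosto} and \ref{main}, the least $r$ for which $\I^{(k)}$ is definable in $\FO(\QQ_r)$ is $2$ or $3$, for every $k\geq2$. Part (1) of Theorem \ref{main} also gives the upper bound $3$ for the resumptions of every quantifier of the form `exactly $f(n)$ of the $n$ elements'. Moreover, products and sums of cardinalities of relations are cardinalities of Cartesian products and of tagged unions. So the quantifier $Q$ of part (2) expresses every polynomial equation between cardinalities of definable relations, whatever their arities.

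The proof also suggests why the first step of the hierarchy exists although the later ones do not. In Theorem \ref{orbits}, pairs cannot be replaced by points. The groups $\Sym(a)\wr\Sym(n/a)$ are all transitive on $n$ points and have a bounded number of orbits on tuples of any fixed length, but they have an orbit of length $n(a-1)$ on pairs, and $a>1$ can be any divisor of $n$. Thus new numerical parameters can appear between points and pairs. Theorem \ref{orbits} says that, up to a controlled number of choices, none appear between pairs and triples.

\subsection{Further questions}

We have not determined whether binary quantifiers suffice, even for $\I^{(3)}$. Ternary quantifiers were used for two purposes: to define the orbits of the groups $\Aut(\Omega,C_{\bar a})$, and to read the multiset $\sigma_2$. The first use seems the harder to avoid, since a binary quantifier gives no evident access to a group that preserves a ternary relation.

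We have also left open the corresponding problem for `more than' and `most'. Lemma \ref{descent} confines $|R|-|R'|$ to a set of controlled size, but our fingerprints detect only whether this number is zero, and not its sign. Finally, it would be interesting to know whether a statement as elementary as Theorem \ref{main} can be proved without the classification of finite simple groups.

\end{document}
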